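\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{informal}{Theorem (Informal)}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tO}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\XNLP}{\mathsf{XNLP}}
\newcommand{\FPT}{\mathsf{FPT}}

\title{Profile Maximum Likelihood Is Hard to Compute and to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Profile maximum likelihood (PML) gives one plug-in estimator that is sample-optimal for many symmetric properties of discrete distributions. Whether the PML distribution can be computed in polynomial time has been unknown since it was introduced in 2004.

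We show that, under standard assumptions, it cannot. When the multiplicities are written in binary, the problem is NP-hard. When the input is the sample itself, of length $n$, no polynomial-time algorithm finds even an $\exp(-n^{1/3-\delta})$-approximate PML distribution, for any $\delta>0$, unless the whole $\mathsf W$-hierarchy collapses to $\FPT$. The same holds for the factor $\exp(-k^{1-\delta})$, where $k$ is the number of distinct multiplicities. The known $\exp(-O(k\log n))$-approximation therefore has the best possible power of $k$.
\end{abstract}

\section{Introduction}

\subsection{Computing the PML distribution}

The \emph{profile} of a sample is the multiset of the multiplicities of its symbols. For example, the profile of \emph{mississippi} is $\{1,2,4,4\}$. A \emph{profile maximum likelihood (PML)} distribution maximizes the probability of the observed profile~\cite{OSVZ04}. A distribution is a \emph{$\beta$-approximate PML} if it attains at least $\beta$ times the maximum. We call $\log(1/\beta)$ the \emph{loss}.

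Acharya, Das, Orlitsky and Suresh~\cite{ADOS17} proved that the PML plug-in estimator is sample-optimal for entropy, support size, support coverage and distance to uniformity, provided the accuracy $\varepsilon$ is not too small. Their guarantees extend to approximate PML distributions. They asked for efficient algorithms, and singled out losses below $\varepsilon^2n$ for samples of length $n$. This paper shows that there is a polynomial limit to what such algorithms can achieve.

\subsection{Prior results}

\begin{description}
\item[Statistical guarantees.] The analysis of~\cite{ADOS17} was extended to further problems in~\cite{HO19}, and to all $\varepsilon\gg n^{-1/3}$ in~\cite{HS21}. Han~\cite{Han21} showed that this range cannot be enlarged for general Lipschitz properties.

\item[Exact and heuristic methods.] PML has been computed algebraically for short samples~\cite{ADOP11}. Heuristics use EM~\cite{OSS04}, the Bethe permanent~\cite{Von12}, or dynamic programming~\cite{PJW19}.

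\item[Approximation algorithms.] Charikar, Shiragur and Sidford~\cite{CSS19} obtained loss $n^{2/3}\operatorname{polylog}n$ in polynomial time. With Anari, they improved it to $O(\sqrt n\log n)$~\cite{ACSS21}, and then to $O(k\log n)$ for profiles with $k$ distinct multiplicities~\cite{ACSS20}. Loss $n^{1/3}\operatorname{polylog}n$ is achieved in~\cite{CJSS22} against the best distribution with probabilities on a prescribed grid.

\item[Lower bounds.] To our knowledge there were none, even for exact PML. The objective is a permanent, but this does not imply hardness of approximation, because nonnegative permanents have a fully polynomial randomized approximation scheme~\cite{JSV04}. Maximum likelihood is NP-hard for Gaussian mixtures~\cite{TD18} and for permuted regression~\cite{PWC16}. Those reductions choose high-dimensional points or a design matrix. An instance of PML is only a multiset of integers.
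\end{description}

\subsection{New results}

\begin{informal}
Computing a PML distribution from the list of multiplicities is NP-hard. Unless $\mathsf W[t]=\FPT$ for every $t$, no algorithm running in time polynomial in the sample length achieves loss $n^{1/3-\delta}$ or $k^{1-\delta}$.
\end{informal}

In particular, exact PML, constant-factor approximation and polynomial-factor approximation are all ruled out. So is loss $\varepsilon^2n$ whenever $\varepsilon\le n^{-1/3-\delta}$. The computational obstruction thus begins at the same accuracy as the statistical one of~\cite{Han21}. Table~\ref{tab} lists three senses in which the exponent is optimal.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}\hline
Profiles & Loss achievable in time $\operatorname{poly}(n)$ & Loss shown hard here\\\hline
$k$ distinct multiplicities & $O(k\log n)$ \cite{ACSS20} & $k^{1-\delta}$\\\hline
$M$ distinct symbols & $O(M\log n)$, empirical distribution & $M^{1-\delta}$\\\hline
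at most $n^{1/3}$ distinct symbols & $O(n^{1/3}\log n)$, empirical distribution & $n^{1/3-\delta}$\\\hline
\end{tabular}
\caption{Upper and lower bounds on the loss. The constant $\delta>0$ is arbitrary.}
\label{tab}
\end{table}

The proof rests on two facts about the likelihood, both proved in its Gaussian limit.
\begin{itemize}
\item For every $D$ there is a finite cluster of observations whose likelihood is flat to fifth order in $D$ directions at its global maximum. Perturbing the observations produces any small polynomial of degree five in those directions.
\item A row of such clusters passes $\Omega(D)$ real numbers from each cluster to the next, with polynomial precision. Maximizing its likelihood simulates a nondeterministic computation.
\end{itemize}

Section~\ref{sec:results} states the theorems. Section~\ref{sec:gauss} introduces the two intermediate problems, and Section~\ref{sec:outline} outlines the argument. Section~\ref{sec:chain} proves hardness in the Gaussian limit, and Section~\ref{sec:pml} transfers it to PML. The cluster is constructed in the appendices.

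\section{Formal definitions and results}\label{sec:results}

Let $\Delta$ be the set of discrete distributions. A profile $\varphi=\{\mu_1,\dots,\mu_M\}$ of length $n=\sum_i\mu_i$ has probability
\begin{equation}\label{eq:profile}
p(\varphi)=c_\varphi\sum_{\sigma}\prod_{i=1}^M p(\sigma(i))^{\mu_i},
\qquad c_\varphi=\frac{n!}{\prod_i\mu_i!\,\prod_{\mu}\varphi_\mu!}.
\end{equation}
Here $\sigma$ ranges over the injections of $\{1,\dots,M\}$ into the alphabet, and $\varphi_\mu$ counts the $i$ with $\mu_i=\mu$. The loss of $p$ is $\log\sup_{q\in\Delta}q(\varphi)-\log p(\varphi)$. Algorithms output a distribution as a finite list of rational probabilities.

A parameterized problem with input length $\ell$ and parameter $\mathsf k$ is in $\FPT$ if it is decidable in time $f(\mathsf k)\ell^{O(1)}$. It is in $\XNLP$ if a nondeterministic machine decides it in that time and in work space $f(\mathsf k)\log\ell$~\cite{EST15,BGNS21}. In such bounds $f$ always denotes a computable function. The class $\XNLP$ contains Clique, Dominating Set and weighted satisfiability of Boolean formulas. Hence $\XNLP\not\subseteq\FPT$ follows from $\mathsf W[1]\ne\FPT$, and indeed from $\mathsf W[t]\neq\FPT$ for any one $t$. We do not use the exponential time hypothesis, whose refutation was recently announced~\cite{OAI26}.

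\begin{theorem}\label{thm:main}
Fix $\delta>0$ and suppose that $\XNLP\not\subseteq\FPT$. No algorithm running in time polynomial in $n$ finds, for every profile of length $n$ with $M\le n^{1/3}$ distinct symbols, a distribution with loss at most
\[
\max\{n^{1/3-\delta},\,M^{1-\delta}\}.
\]
No such algorithm estimates $\log\sup_pp(\varphi)$ within this additive error either.
\end{theorem}

Since $k\le M$, this also rules out loss $k^{1-\delta}$.

\begin{theorem}\label{thm:np}
Fix $\delta>0$ and suppose that $\mathsf P\ne\mathsf{NP}$. No polynomial-time algorithm, given $\mu_1,\dots,\mu_M$ in binary, always finds a distribution with loss at most $n^{-\delta}$.
\end{theorem}

Both theorems remain true when $\Delta$ is replaced by any subclass containing the distributions with $M$ atoms of mass at least $1/n$ each. In particular, maximizing a monomial symmetric polynomial with binary exponents over the simplex is NP-hard.

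The last two upper bounds in Table~\ref{tab} are elementary. For every $p$ and $\sigma$,
\[
\prod_ip(\sigma(i))^{\mu_i-1}\le\prod_{i:\mu_i>1}\Big(\frac{\mu_i-1}{n-M}\Big)^{\mu_i-1}\le(en)^M\prod_i\Big(\frac{\mu_i}n\Big)^{\mu_i},
\]
and $\sum_\sigma\prod_ip(\sigma(i))\le1$. So the empirical distribution has loss at most $M\log(en)$.

\section{Two intermediate problems}\label{sec:gauss}

\subsection{The Gaussian form of PML}

Put $\gamma(t)=e^{-t^2/2}$. For \emph{observations} $x\in\RR^m$ and \emph{means} $\theta\in\RR^m$, let
\[
\LL(x,\theta)=\log\sum_{\sigma\in S_m}\prod_{a=1}^m\gamma(x_{\sigma(a)}-\theta_a).
\]
This function is symmetric in $\theta$ and tends to $-\infty$ as $|\theta|\to\infty$. We call $\theta$ \emph{sorted} if it is nondecreasing. The normalized terms of the sum define a random matching $\sigma$, and we write $\pi_{ai}=\Pr(\sigma(a)=i)$. Differentiation gives
\begin{equation}\label{eq:deriv}
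\partial_{\theta_a}\LL=\EE x_{\sigma(a)}-\theta_a,\qquad
\nabla_\theta^2\LL=\operatorname{Cov}(x_{\sigma(1)},\dots,x_{\sigma(m)})-I .
\end{equation}

Suppose a second system $(x',\theta')$ is shifted to the right by $s$. The relative weight of the matchings that exchange one observation between the two systems is
\begin{equation}\label{eq:W}
W_s(x,\theta;x',\theta')=\sum_{a,i,b,l}\pi_{ai}\,\pi'_{bl}\,
\exp\big(-(s+x'_l-x_i)(s+\theta'_b-\theta_a)\big).
\end{equation}
On bounded sets, $W_s$ and its derivatives of any fixed order are at most $e^{-s^2+O(s)}$ in absolute value.

\subsection{Subset sum with checkpoints}

\begin{definition}
An instance of \emph{checkpoint subset sum} in dimension $d$ consists of nonzero vectors $a_1,\dots,a_L\in\mathbb Z^d$ and a set of integer triples $(j,i,t)$, at most one for each pair $(j,i)$. A \emph{solution} is $e\in\{0,1\}^L$ such that, for each triple, coordinate $i$ of $\bar a_j=\sum_{l\le j}e_la_l$ equals $t$. The \emph{size} of the instance is $\sum_j\|a_j\|_1+\sum|t|$.
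\end{definition}

Ordinary subset sum is the case $d=1$ with one checkpoint.

\begin{lemma}\label{lem:xnlp}
Every problem in $\XNLP$ reduces, in time $f(\mathsf k)\ell^{O(1)}$, to checkpoint subset sum of dimension at most $f(\mathsf k)$ and size at most $f(\mathsf k)\ell^{O(1)}$.
\end{lemma}

\begin{proof}
Cut the binary work tape into $g\le f(\mathsf k)$ blocks of $\lceil\log_2\ell\rceil$ bits, stored in integer registers $r_1,\dots,r_g$. A register $r_0$ stores the state and the head positions. We may assume that all registers start at zero and that acceptance corresponds to one value of $r_0$. Instruction $i$ performs a step of the machine if it has not halted and its work head is in block $i$, and otherwise does nothing. It is a relation between the old and new values of $(r_0,r_i)$. Cycle through the instructions as many times as the time bound.

Use one coordinate per register, two scratch coordinates and a counter. Each instruction becomes two consecutive groups of vectors. Every vector adds one to the counter, and a checkpoint after each group forces exactly one of its vectors to be chosen. The first group has a vector for each allowed transition $(u,v)\to(u',v')$. It subtracts $(u,v)$ from $(r_0,r_i)$ and adds $(u',v')$ to the scratch coordinates. Checkpoints then require $r_0=r_i=0$. The second group has a vector for each $(u',v')$, which moves this pair from scratch to $(r_0,r_i)$. Checkpoints then require the scratch coordinates to vanish. A last checkpoint requires the accepting value of $r_0$. Solutions correspond to accepting runs.
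\end{proof}

\section{Proof outline}\label{sec:outline}

\emph{One cluster.} We place almost all of $m$ observations near $0$, a small fraction near a large constant $T$, and a much smaller fraction near $2T$. At the maximum, $m-r$ means coincide near $0$ and the other $r$ sit at separate points near $T$. The observations control the potential in which each of these $r$ means moves. The means interact mainly by competing for the observations near $2T$. Those take only $r-D$ distinct values, so the leading interaction has a $D$-dimensional kernel. Tuning the potentials makes the likelihood flat along it.

\emph{Many clusters.} Clusters at distance $s$ interact through~\eqref{eq:W}, with strength about $e^{-s^2}$. This is weak, but in flat directions it is the dominant effect. We use it to force a vector stored in one cluster to equal a vector stored in the next. A quartic polynomial inside cluster $j$ then either adds $a_j$ to this vector or leaves it unchanged. The resulting likelihood gap is an inverse power of the instance size, \emph{with an exponent that does not depend on $d$}.

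\emph{Back to profiles.} On the square-root scale, large multiplicities behave like Gaussian observations. About $n^{1/3}$ disjoint copies of an instance fit in one profile of length $n$, and their gaps add.

Several ingredients are borrowed. The potential is the logarithm of Lindsay's gradient function for mixture likelihoods~\cite{Lin83}. Comparing a permutation mixture with a product measure is the theme of~\cite{HN24}, although we need only an elementary expansion. Eliminating the nondegenerate variables and unfolding the rest is standard in singularity theory~\cite{AGV85}. The square-root scale also produces the exponent $1/3$ in~\cite{HJW18,HS21}.

\section{Programming the likelihood}\label{sec:chain}

\subsection{Clusters and their interaction}

The following lemma is proved in Appendices~\ref{app:A} and~\ref{app:B}.

\begin{lemma}[Programmable cluster]\label{lem:cluster}
From $D\ge2$ one can compute integers $m,C$, a number $c>0$, an invertible rational affine map $\theta:\RR^D\times\RR^{m-D}\to\RR^m$, and closed balls $Y\subset\RR^D$ and $\cW\subset\RR^{m-D}$ about the origin, with the following property. To each polynomial $P$ on $\RR^D$ with degree at most five, $P(0)=0$, and coefficients in $[-c,c]$, there correspond $x_P\in\RR^m$ and $w_P:Y\to\cW$. With $\vartheta_P(y)=\theta(y,w_P(y))$ and $\ell_P=\LL(x_P,\vartheta_P(0))$, they satisfy:
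\begin{enumerate}
\item[(a)] On $Y\times\cW$, the difference $\ell_P+P(y)-\LL(x_P,\theta(y,w))$ lies between $c$ and $C$ times $|y|^6+|w-w_P(y)|^2$.
\item[(b)] Every sorted $\theta$ outside $\theta(Y\times\cW)$ has $\LL(x_P,\theta)\le\ell_P-c$.
\item[(c)] Let $B_s$ be the matrix $e^{s^2}\nabla_y\nabla_{y'}W_s(x_0,\vartheta_0(y);x_0,\vartheta_0(y'))$ at $y=y'=0$. Among any $C$ consecutive positive integers there is an $s$ for which $B_s+B_s^\top$ has at least $D-1$ eigenvalues of modulus at least $e^{-Cs}$.
\item[(d)] $x_P$ and $w_P(y)$, with their derivatives in $(P,y)$ up to order three, are bounded by $C$. The vector $x_P$ and the Taylor coefficients of $w_P$ at $0$ up to order two can be computed to $b$ bits in time $f(D)b^{O(1)}$.
\end{enumerate}
\end{lemma}

Given an instance of checkpoint subset sum, take $D=12d+1$. Choose an integer $s\ge10\sqrt{\log(\text{size})}$ that exceeds a sufficiently large computable function of $d$. By testing $C$ consecutive candidates numerically, arrange that the bound in (c) holds up to a factor of two. Put
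\[
N=e^{s^2/100},\qquad\text{so that}\qquad L\le\text{size}\le N\le f(d)\cdot\text{size}^2 .
\]
In this section $O(\cdot)$ hides constants computable from $d$, and $\tO(\cdot)$ hides factors $e^{O(s)}=N^{o(1)}$. Thus $W_s$ and its derivatives are $\tO(N^{-100})$.

\begin{lemma}\label{lem:weak}
Let $X$ be the concatenation of $x_j+js\one$, $j=1,\dots,L$, where $x_j\in\RR^m$ and $|x_j|=O(1)$.
\begin{enumerate}
\item[(a)] Every sorted $\Theta$ with $\LL(X,\Theta)\ge\max\LL(X,\cdot)-1$ is a concatenation of vectors $\theta_j+js\one$ with $\theta_j\in\RR^m$ and $|\theta_j|=O(1)$.
\item[(b)] For every concatenation of this form,
\[
\LL(X,\Theta)=\sum_{j\le L}\LL(x_j,\theta_j)+\sum_{j<L}W_s(x_j,\theta_j;x_{j+1},\theta_{j+1})+\tO(N^{-196}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $e^{\LL(X,\Theta)}=\sum_i\gamma(X_i-\Theta_a)c_{ai}$, where $c_{ai}\ge0$ does not depend on $\Theta_a$. Moving $\Theta_a$ to $X_i$ shows that $c_{ai}\le e^{\LL(X,\Theta)+1}$. Hence $\pi_{ai}\le e\gamma(X_i-\Theta_a)$. Since $\sum_i\pi_{ai}=1$, each mean is within $O(1)$ of some cluster. The probability that some mean is matched outside that cluster is $\tO(L^2N^{-50})<1$. So each cluster has exactly $m$ means.

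(b) Call a mean and an observation from different clusters a \emph{crossing pair}. Divide $e^{\LL(X,\Theta)}$ by $\prod_je^{\LL(x_j,\theta_j)}$, and group the matchings by their set $F$ of crossing pairs. The set $F$ touches at most $2|F|$ clusters, each contributing a factor $O(1)$. So its contribution is at most the product, over its pairs, of the weights $O(\gamma(X_i-\Theta_a))$.

These weights sum to $\tO(N^{-49})$ over pairs in adjacent clusters, and to $\tO(N^{-198})$ over all other crossing pairs. If $F$ has only adjacent pairs, equally many cross each gap in the two directions, so $|F|$ is even. The empty set contributes $1$. Sets of two adjacent pairs contribute exactly $\sum_jW_s=\tO(N^{-99})$. The remaining sets contribute $\tO(N^{-196})$. Now take logarithms.
\end{proof}

\subsection{Hardness of the Gaussian problem}

\begin{theorem}\label{thm:gauss}
There are $X\in\RR^{mL}$ and a number $\LL_0$, computable to $b$ bits in time $f(d)(bL\log N)^{O(1)}$, such that $mL\le N^2$, $\|X\|_\infty\le N^2/2$, and:
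\begin{enumerate}
\item[(i)] If the instance has a solution, then $\max\LL(X,\cdot)\ge\LL_0-N^{-166}$.
\item[(ii)] From any $\Theta$ with $\LL(X,\Theta)\ge\LL_0-N^{-162}$, a solution can be computed in time $f(d)(L\log N)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Coordinates.} Write $B=B_s$. At least $6d$ of the $12d$ eigenvalues in Lemma~\ref{lem:cluster}(c) have the same sign. In the span of their eigenvectors, the alternating form $B-B^\top$ vanishes on some subspace of dimension $3d$. Take a basis of that subspace which is orthonormal for $\pm(B+B^\top)/2$. This gives a $D\times3d$ matrix $U$ with $U^\top BU=\pm I$ and $\|U\|=\tO(1)$.

We use a rational $U$ with this norm bound that satisfies the equation within $N^{-100}$. Finding one means solving polynomial inequalities in $3dD$ unknowns, which takes time $f(d)(\log N)^{O(1)}$~\cite{BPR06}. The equation implies $|\xi|=\tO(|U\xi|)$ for all $\xi$.

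Split $U$ into three blocks $U^{(0)},U^{(1)},U^{(2)}$ of $d$ columns, indexed modulo three. With the sign above, put $U_j=(\pm1)^j(U^{(j)},U^{(j+1)})$. Decompose a vector $z_j\in\RR^D$ as
\[
z_j=U_j\binom{u_j}{v_j}+\zeta_j,\qquad u_j,v_j\in\RR^d,\quad\zeta_j\perp\operatorname{range}U_j .
\]
The matrices $U_j$ and $U_{j+1}$ share exactly one block. Therefore
\begin{equation}\label{eq:cross}
z_j^\top Bz_{j+1}=\langle v_j,u_{j+1}\rangle+\tO\big(|\zeta_j||z_{j+1}|+|z_j||\zeta_{j+1}|+N^{-100}|z_j||z_{j+1}|\big).
\end{equation}

\emph{The penalty.} Define nonnegative quartic polynomials
\begin{align*}
E_j(z_j)&=|v_j-u_j|^2\,|v_j-u_j-a_j|^2+\sum_{\text{checkpoints }(j,i,t)}(v_{j,i}-t)^2,\\
Q_j(z_j)&=E_j(z_j)+\tfrac12|u_j|^2+\tfrac12\mathbb I\{j<L\}|v_j|^2+N^{10}|\zeta_j|^2 .
\end{align*}
With $v_0=0$, $z=(z_j)$ and $\zeta=(\zeta_j)$, we have
\begin{equation}\label{eq:squares}
\sum_jQ_j(z_j)-\sum_{j<L}\langle v_j,u_{j+1}\rangle=E+N^{10}|\zeta|^2,\qquad
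E:=\sum_j\Big(E_j(z_j)+\tfrac12|u_j-v_{j-1}|^2\Big).
\end{equation}
Let $e_j\in\{0,1\}$ minimize $|v_j-u_j-e_ja_j|$. The other choice gives a distance of at least $1/2$, so $|v_j-u_j-e_ja_j|^2\le4E_j$. Telescoping and Cauchy--Schwarz give
\begin{equation}\label{eq:round}
|u_j-\bar a_{j-1}|,\ |v_j-\bar a_j|\le\sqrt{8LE},\qquad\text{and hence}\qquad |z|^2=\tO(N^3+N^2E+|\zeta|^2).
\end{equation}

\emph{The observations.} Taylor expansion defines polynomials $g,g'$ of degree at most two, without constant terms and with coefficients $\tO(N^{-100})$, such that
\begin{equation}\label{eq:taylor}
W_s(x_0,\vartheta_0(y);x_0,\vartheta_0(y'))=\text{const}+g(y)+g'(y')+N^{-100}y^\top By'+\tO(N^{-100})(|y|^3+|y'|^3).
\end{equation}
Set
\[
P_j(y)=-N^{-160}\big(Q_j(N^{30}y)-Q_j(0)\big)-\mathbb I\{j<L\}g(y)-\mathbb I\{j>1\}g'(y).
\]
Its coefficients are $\tO(N^{-40})$, so Lemma~\ref{lem:cluster} applies. Since $Q_j\ge0$ and $Q_j(0)\le N^2$, we also have $P_j\le\tO(N^{-100})$ on $Y$. Let $X$ be the concatenation of the vectors $x_{P_j}+js\one$. Put
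\[
W^j(y,y')=W_s\big(x_{P_j},\vartheta_{P_j}(y);x_{P_{j+1}},\vartheta_{P_{j+1}}(y')\big),\qquad
\LL_0=\sum_j\big(\ell_{P_j}+N^{-160}Q_j(0)\big)+\sum_{j<L}W^j(0,0).
\]
The size and time bounds follow from Lemma~\ref{lem:cluster}(d).

By the same part of the lemma, $W^j(y,y')-W^j(0,0)$ differs from the corresponding increment of~\eqref{eq:taylor} by $\tO(N^{-140})(|y|+|y'|)$. Suppose that all $|y_j|\le N^{-16}$, and put $z_j=N^{30}y_j$. The terms $g,g'$ cancel, and we obtain
\begin{multline}\label{eq:key}
\sum_j\big(\ell_{P_j}+P_j(y_j)\big)+\sum_{j<L}W^j(y_j,y_{j+1})\\
=\LL_0-N^{-160}\Big(\sum_jQ_j(z_j)-\sum_{j<L}z_j^\top Bz_{j+1}\Big)+\tO(N^{-170})(N+|z|^2).
\end{multline}

\emph{Proof of (i).} Given a solution, take $u_j=\bar a_{j-1}$, $v_j=\bar a_j$, $\zeta_j=0$ and $\theta_j=\vartheta_{P_j}(y_j)$. Then $E=0$, $|z|^2=\tO(N^3)$, $|y_j|=\tO(N^{-29})$ and $\sum_j|y_j|^6=\tO(N^{-173})$. Lemmas~\ref{lem:cluster}(a) and~\ref{lem:weak}(b), with~\eqref{eq:cross}, \eqref{eq:squares} and~\eqref{eq:key}, give $\LL(X,\Theta)\ge\LL_0-\tO(N^{-167})$.

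\emph{Proof of (ii).} First let $\Theta$ be any sorted vector whose value is within $N^{-100}$ of the maximum. Lemma~\ref{lem:weak} applies to it. Comparison with the configuration $(\vartheta_{P_j}(0))_j$ gives
\[
\sum_j\big(\LL(x_{P_j},\theta_j)-\ell_{P_j}\big)\ge-\tO(N^{-99}).
\]
Each summand is at most $\tO(N^{-100})$ by Lemma~\ref{lem:cluster}(a,b), so each is at least $-\tO(N^{-99})$. By Lemma~\ref{lem:cluster}(b), $\theta_j=\theta(y_j,w_j)$ with $(y_j,w_j)\in Y\times\cW$. By Lemma~\ref{lem:cluster}(a), $|y_j|\le N^{-16}$.

Let $h_j=|w_j-w_{P_j}(y_j)|$. Replacing each $w_j$ by $w_{P_j}(y_j)$ changes the sum of the interactions by at most
\[
\tO(N^{-100})\sum_jh_j\le c\sum_jh_j^2+\tO(N^{-199}).
\]
Lemma~\ref{lem:cluster}(a) absorbs the first term. So $\LL(X,\Theta)$ is at most the left side of~\eqref{eq:key} plus $\tO(N^{-196})$. The errors in~\eqref{eq:cross} sum to at most $\frac12N^{10}|\zeta|^2+\tO(N^{-10})|z|^2$. Using~\eqref{eq:squares} and then~\eqref{eq:round},
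\begin{align}
\LL(X,\Theta)&\le\LL_0-N^{-160}\big(E+\tfrac12N^{10}|\zeta|^2\big)+\tO(N^{-170})(N^3+N^2E+|\zeta|^2)\notag\\
&\le\LL_0-\tfrac12N^{-160}E+N^{-166}.\label{eq:sound}
\end{align}

In particular the maximum is at most $\LL_0+N^{-166}$. Hence~\eqref{eq:sound} applies, after sorting, to every $\Theta$ in (ii), and gives $E\le3N^{-2}$. By~\eqref{eq:round}, the vector $e$ satisfies each checkpoint within $\sqrt{8LE}+\sqrt E<1$. All the numbers are integers, so $e$ is a solution. Finally, $|v_j-u_j-e_ja_j|\le4/N$, so $e$ can be read from $O(\log N)$ bits of each coordinate of $\Theta$.
\end{proof}

\section{Hardness of PML}\label{sec:pml}

\subsection{Many Gaussian instances in one profile}

Take $X$ from Theorem~\ref{thm:gauss}, and write $m_0=mL$ and $\LL^*=\max\LL(X,\cdot)$. The choice $\Theta=X$ shows that $\LL^*\ge0$. Fix a constant $A\ge200$, and assume that $N$ is large in terms of $A$. Put
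\[
S=\lceil N^2\rceil,\qquad\tau=\lceil N^A\rceil,\qquad\tau_c=\tau+2cS\quad(1\le c\le R),
\]
where $1\le R\le\tau$. (Integers larger by one serve equally well for $S$ and $\tau$, so no exact rounding is needed.) Choose integers $\mu_{ci}$, $1\le i\le m_0$, with
\[
|\sqrt{\mu_{ci}}-\tau_c-X_i/2|\le1/\tau .
\]
Let $\varphi$ be the profile formed by these $M=Rm_0$ multiplicities. Since $\sqrt{\mu_{ci}}\ge2cS$ and $S\ge m_0$, its length satisfies
\begin{equation}\label{eq:length}
M^3\le n\le N^{3A+7}.
\end{equation}

For a distribution $p$, call $\lambda_a=np(a)$ the \emph{rate} of symbol $a$. Put $\psi(\mu,\lambda)=e^{\mu-\lambda}(\lambda/\mu)^\mu$. The rates and the multiplicities both sum to $n$. So by~\eqref{eq:profile}, $p(\varphi)$ is an explicit constant times
\[
\Psi(p)=\sum_\sigma\prod_{c,i}\psi(\mu_{ci},\lambda_{\sigma(c,i)})\prod_{a\notin\operatorname{range}\sigma}e^{-\lambda_a}.
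\]
\emph{Window} $c$ consists of the symbols with $\tau_c-S\le\sqrt{\lambda_a}<\tau_c+S$. Let $\Theta^c$ list the numbers $2(\sqrt{\lambda_a}-\tau_c)$ for these symbols. Set $\LL(X,\Theta^c)=-\infty$ unless there are exactly $m_0$ of them.

\begin{lemma}\label{lem:transfer}
Some distribution with $M$ atoms, each of mass at least $1/n$, has $\log\Psi\ge R(\LL^*-N^{-190})$. Every $p\in\Delta$ satisfies
\[
\Psi(p)\le\prod_{c=1}^R\Big(\exp\big(\LL(X,\Theta^c)+N^{-190}\big)+e^{-N}\Big).
\]
\end{lemma}

\begin{proof}
When $|\sqrt\lambda-\sqrt\mu|\le\sqrt\mu/2$, Taylor expansion gives
\[
-\log\psi(\mu,\lambda)=2(\sqrt\lambda-\sqrt\mu)^2+O\big(|\sqrt\lambda-\sqrt\mu|^3/\sqrt\mu\big).
\]
So for a symbol $a$ in window $c$,
\begin{equation}\label{eq:local}
\log\psi(\mu_{ci},\lambda_a)=-\tfrac12(X_i-\Theta^c_a)^2+O(S^3/\tau).
\end{equation}
The errors of $m_0$ such terms total less than $N^{-190}$.

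For the lower bound, let $\Theta^*$ maximize $\LL(X,\cdot)$. By~\eqref{eq:deriv}, $\|\Theta^*\|_\infty\le\|X\|_\infty$. With the rates $(\tau_c+\Theta_i^*/2)^2$, the formula for $\Psi$ has the claimed size by~\eqref{eq:local}. That formula is $e^{-\sum\lambda_a}$ times a homogeneous polynomial of degree $n$. Rescaling the rates to sum to $n$ therefore does not decrease it. The scale factor is $1+O(S/\tau)$, so all rates remain at least one.

For the upper bound, put $\eta=e^{-N^3}$. The inequality $\log t\le t-1$ gives $\psi(\mu,\lambda)\le\exp(-(\sqrt\lambda-\sqrt\mu)^2)$. For $\lambda<1$ we also have $\psi(\mu,\lambda)\le\lambda(e/\mu)^\mu$. Hence a symbol $a$ outside window $c$ has
\[
\psi(\mu_{ci},\lambda_a)\le\lambda_ae^{-S^2/4}\le\eta^2p(a).
\]
A symbol inside any window has $e^{-\lambda_a}\le\eta$.

Group the injections $\sigma$ by their \emph{local part}, the partial matching formed by the pairs with $\sigma(c,i)$ in window $c$. For each nonlocal pair, charge one factor $\eta$ to the multiplicity and one to the symbol. The remaining factors $p(a)$ sum to at most one over all nonlocal choices. Thus every multiplicity, and every window symbol, that the local part leaves unmatched contributes a factor of at most $\eta$.

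The resulting bound factorizes over $c$. In factor $c$, the perfect matchings contribute at most $\exp(\LL(X,\Theta^c)+N^{-190})$ by~\eqref{eq:local}. A window has at most $n$ symbols and $\psi\le1$, so the other partial matchings contribute at most $\eta(n+1)^{m_0}\le e^{-N}$.
\end{proof}

\subsection{Proofs of the main theorems}

Suppose that the subset sum instance has a solution and that $p$ has loss at most $RN^{-164}$. By Lemma~\ref{lem:transfer} and $\LL^*\ge0$, some window has
\[
\LL(X,\Theta^c)\ge\LL^*-2N^{-164}\ge\LL_0-N^{-162}.
\]
So such a $p$ decides the instance. We run the decoder of Theorem~\ref{thm:gauss}(ii) on each window with $m_0$ symbols, and accept if one of the outputs is a solution. Assume $\delta<1/3$, as we may, and take $A=\lceil200/\delta\rceil$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $R=\tau$. By~\eqref{eq:length} and $M\le2N^{A+2}$, we have $M\le n^{1/3}$ and
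\[
\max\{n^{1/3-\delta},M^{1-\delta}\}\le N^{A-164}\le RN^{-164}.
\]
An algorithm as in the theorem therefore decides checkpoint subset sum in time $f(d)\cdot\text{size}^{O(A)}$, with an exponent independent of $d$. By Lemma~\ref{lem:xnlp}, $\XNLP\subseteq\FPT$.

For the optimal value, Lemma~\ref{lem:transfer} gives $|R^{-1}\log\sup\Psi-\LL^*|\le2N^{-190}$. By Theorem~\ref{thm:gauss}, $\LL^*\ge\LL_0-N^{-166}$ if there is a solution, and $\LL^*<\LL_0-N^{-162}$ otherwise. An estimate of $\log\sup_pp(\varphi)$ within $RN^{-164}$ separates the two cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Start from ordinary subset sum in binary, so that $d=1$, and take $R=1$. The profile has $O(L)$ multiplicities of $O(\log N)$ bits each, and is computed in time polynomial in $L$ and $\log N$. Since $n\ge N^{2A}$, we have $n^{-\delta}\le N^{-164}$. A distribution with loss $n^{-\delta}$ therefore decides the instance in polynomial time.
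\end{proof}

The remark on subclasses of $\Delta$ follows from the first statement of Lemma~\ref{lem:transfer}.

\section{Discussion and future directions}

Our theorems concern worst-case profiles. They do not make property estimation hard, since an estimator needs to succeed only on typical samples and need not maximize a likelihood. It would be interesting to know whether PML can be computed in polynomial time on typical profiles from every distribution. Our instances have finely tuned multiplicities, which sampling noise would destroy. The theorems also say nothing about losses above $n^{1/3}$. Finally, we did not estimate how the cluster grows with $D$. A good estimate would turn Theorem~\ref{thm:main} into an explicit superpolynomial lower bound under a quantitative hypothesis.

\begin{thebibliography}{ADOS17}\small
\bibitem[ACSS20]{ACSS20} N. Anari, M. Charikar, K. Shiragur, A. Sidford. Instance based approximations to profile maximum likelihood. NeurIPS, 2020.
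\bibitem[ACSS21]{ACSS21} N. Anari, M. Charikar, K. Shiragur, A. Sidford. The Bethe and Sinkhorn permanents of low rank matrices and implications for profile maximum likelihood. COLT, 2021.
\bibitem[ADOP11]{ADOP11} J. Acharya, H. Das, A. Orlitsky, S. Pan. Algebraic computation of pattern maximum likelihood. ISIT, 2011.
\bibitem[ADOS17]{ADOS17} J. Acharya, H. Das, A. Orlitsky, A. T. Suresh. A unified maximum likelihood approach for optimal distribution property estimation. arXiv:1611.02960; conference version in ICML, 2017.
\bibitem[AGV85]{AGV85} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko. \emph{Singularities of Differentiable Maps I}. Birkh\"auser, 1985.
\bibitem[BGNS21]{BGNS21} H. L. Bodlaender, C. Groenland, J. Nederlof, C. M. F. Swennenhuis. Parameterized problems complete for nondeterministic FPT time and logarithmic space. FOCS, 2021.
\bibitem[BPR06]{BPR06} S. Basu, R. Pollack, M.-F. Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2006.
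\bibitem[CJSS22]{CJSS22} M. Charikar, Z. Jiang, K. Shiragur, A. Sidford. On the efficient implementation of high accuracy optimality of profile maximum likelihood. NeurIPS, 2022.
\bibitem[CSS19]{CSS19} M. Charikar, K. Shiragur, A. Sidford. Efficient profile maximum likelihood for universal symmetric property estimation. STOC, 2019.
\bibitem[EST15]{EST15} M. Elberfeld, C. Stockhusen, T. Tantau. On the space and circuit complexity of parameterized problems: classes and completeness. \emph{Algorithmica} 71, 2015.
\bibitem[Han21]{Han21} Y. Han. On the high accuracy limitation of adaptive property estimation. AISTATS, 2021.
\bibitem[HJW18]{HJW18} Y. Han, J. Jiao, T. Weissman. Local moment matching: a unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. COLT, 2018.
\bibitem[HN24]{HN24} Y. Han, J. Niles-Weed. Approximate independence of permutation mixtures. Preprint, 2024.
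\bibitem[HO19]{HO19} Y. Hao, A. Orlitsky. The broad optimality of profile maximum likelihood. NeurIPS, 2019.
\bibitem[HS21]{HS21} Y. Han, K. Shiragur. On the competitive analysis and high accuracy optimality of profile maximum likelihood. SODA, 2021.
\bibitem[JSV04]{JSV04} M. Jerrum, A. Sinclair, E. Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{J. ACM} 51, 2004.
\bibitem[Lin83]{Lin83} B. G. Lindsay. The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.} 11, 1983.
\bibitem[OAI26]{OAI26} OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
\bibitem[OSS+04]{OSS04} A. Orlitsky, Sajama, N. Santhanam, K. Viswanathan, J. Zhang. Algorithms for modeling distributions over large alphabets. ISIT, 2004.
\bibitem[OSVZ04]{OSVZ04} A. Orlitsky, N. Santhanam, K. Viswanathan, J. Zhang. On modeling profiles instead of values. UAI, 2004.
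\bibitem[PJW19]{PJW19} D. S. Pavlichin, J. Jiao, T. Weissman. Approximate profile maximum likelihood. \emph{JMLR} 20, 2019.
\bibitem[PWC16]{PWC16} A. Pananjady, M. J. Wainwright, T. A. Courtade. Linear regression with an unknown permutation: statistical and computational limits. arXiv:1608.02902.
\bibitem[TD18]{TD18} C. Tosh, S. Dasgupta. Maximum likelihood estimation for mixtures of spherical Gaussians is NP-hard. \emph{JMLR} 18, 2018.
\bibitem[Von12]{Von12} P. O. Vontobel. The Bethe approximation of the pattern maximum likelihood distribution. ISIT, 2012.
\end{thebibliography}

\appendix

\section{A cluster with a flat maximum}\label{app:A}

Fix $D$. We choose in turn an integer $r$, a small $h>0$, a large $T$ and a large $m$. Implied constants may depend on the parameters already fixed. A \emph{jet} is a Taylor polynomial of degree five. A polynomial is \emph{separable} if it is a sum of polynomials of degree at most five in single coordinates. We repeatedly use one consequence of the implicit function theorem:
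\begin{quote}
(S) If a $C^1$ map has a zero at which its differential is onto, then every sufficiently $C^1$-close map has such a zero nearby.
\end{quote}

\subsection{Flat functions}

Let $n_5=\binom{D+4}5$, $q=Dn_5$ and $r=q+D$. For distinct $\rho_1,\dots,\rho_q>0$, the space
\[
\cN=\Big\{u\in\RR^r:\ \sum_{a=1}^r\rho_i^au_a=0\text{ for }i=1,\dots,q\Big\}
\]
has dimension $D$.

\begin{lemma}\label{lem:span}
The $\rho_i$ can be chosen so that every polynomial of degree at most five on $\cN$ is the restriction of a separable polynomial.
\end{lemma}

\begin{proof}
Write $\prod_i(z-\rho_i)=\sum_lQ_lz^l$. The space $\cN$ is parametrized by
\[
\sum_au_az^{a-1}=\Big(\sum_lQ_lz^l\Big)\Big(\sum_{l<D}y_lz^l\Big).
\]
The linear forms $u_{jD}=\sum_{l<D}Q_{jD-1-l}\,y_l$, for $1\le j\le n_5$, use disjoint sets of the coefficients $Q_0,\dots,Q_{q-1}$. These coefficients range over an open set as the $\rho_i$ vary. Fifth powers of linear forms span the $n_5$-dimensional space of quintic forms. So for generic $\rho_i$ the powers $u_{jD}^5$ form a basis of it. By differentiation, the lower powers span the forms of each lower degree.
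\end{proof}

Fix such $\rho_i$, and write $u=y+w$ with $y\in\cN$ and $w\in\cN^\perp$. Let $p$ be smooth near $0$, with $\nabla_w^2p(0)$ negative definite. Define $\Gamma(p)$ as the pair consisting of $g=\nabla_wp(0)$ and the jet at $0$ of
\[
y\mapsto\max_{w\text{ near }0}\big(p(y+w)-\langle g,w\rangle\big)-p(0).
\]
The maximizing $w$ is $O(|y|)$. Hence $\Gamma(p)$ depends only on the jet of $p$, and the dependence is smooth. Call $p$ \emph{flat} if $\Gamma(p)=0$ and the differential of $V\mapsto\Gamma(p+V)$ at $V=0$, on separable $V$, is onto. Flatness is unchanged by adding a constant or by positive scaling.

For any positive weights $\omega_i'$, the quadratic
\begin{equation}\label{eq:p0}
p_0(u)=-\frac12\sum_{i=1}^q\omega_i'\Big(\sum_a\rho_i^au_a\Big)^2
\end{equation}
is flat. Indeed, its maximizing $w$ is $0$ for every $y$, so the differential is $V\mapsto(\nabla_wV(0),\,V|_\cN-V(0))$. This is onto by Lemma~\ref{lem:span} and because all linear forms are separable. By (S), every polynomial of degree at most five close to $p_0$ becomes flat after adding a separable polynomial.

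\subsection{The distribution of the observations}

For a finitely supported probability measure $\nu$, define
\begin{gather*}
G(v)=\int e^{vx-v^2/2}\,d\nu(x),\qquad f_v(x)=\frac{e^{vx-v^2/2}}{G(v)},\qquad
K(v,v')=\int f_vf_{v'}\,d\nu=\frac{e^{vv'}G(v+v')}{G(v)G(v')},\\
H_k(v_1,\dots,v_k)=\frac12\Big(\sum_av_a\Big)^2-\sum_{a<b}\big(K(v_a,v_b)-1\big).
\end{gather*}
Put $v_a^*=T+ah$ for $1\le a\le r$.

\begin{lemma}\label{lem:nu}
For a small $h$ and all large $T$, there are a finitely supported $\nu$ of mean zero, polynomials $V_1^\circ,\dots,V_r^\circ$ of degree at most five, and $c_1,\dots,c_r>0$, such that:
\begin{enumerate}
\item[(a)] The leftmost atom is at $-\kappa$. Both $\kappa$ and the total mass of the other atoms are $e^{-T^2/2+O(T)}$. The support contains $1,\dots,6r+1$ and has diameter $\Omega=2T+O(1)$.
\item[(b)] On $[T/5,\infty)$ we have $\log G\le0$. The only zeros there are the $v_a^*$, each of order exactly six.
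\item[(c)] The function $\sum_aV_a^\circ(v_a)+H_r(v)$ is flat in the coordinates $u_a=(v_a-v_a^*)/c_a$.
\item[(d)] For $o\in\mathbb Z_{\ge0}^r$, let $H(o)$ be the value of $H_{\sum o_a}$ on the list with $o_a$ copies of $v_a^*$. Then $\mathcal E(o)=\sum_ao_aV_a^\circ(v_a^*)+H(o)$ has its unique maximum at $o=\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Parts (a) and (b).} Consider
\[
g(\alpha)=\sum_{i=1}^{3r}\omega_ie^{\alpha\xi_i-\alpha^2/2}.
\]
First let $(\omega_i,\xi_i)$ be the Gaussian quadrature rule for the standard normal law. Its error on a function is a positive constant times a value of the derivative of order $6r$. Applied to $e^{\alpha x}$ and to $x^{6r}$, this shows that $(1-g(\alpha))/\alpha^{6r}$ is smooth and strictly positive on $\RR$. Fix a compact interval $I$ around $0$ outside which $g<1/4$ for all nearby $(\omega,\xi)$.

List the nodes $h,2h,\dots,rh$ six times each. Require the divided differences of $1-g$ on all $6r$ initial segments of the list to vanish. At $h=0$ these equations prescribe the moments of $\sum\omega_i\delta_{\xi_i}$ of orders $0,\dots,6r-1$, and the quadrature rule solves them. The Jacobian of those moments in $(\omega,\xi)$ is a confluent Vandermonde matrix with rescaled columns, so it is invertible. By (S), the equations have a nearby nondegenerate solution for small $h>0$. For this solution,
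\begin{equation}\label{eq:plateau}
1-g(\alpha)=\prod_{a=1}^r(\alpha-ah)^6\times(\text{a function positive on }I).
\end{equation}
Indeed, the last factor is a divided difference of order $6r$, and converges uniformly on $I$ to the positive function above as $h\to0$. Fix $h$, and put $b_i=h^{-1}\log\rho_i$.

The measure $\nu$ has four kinds of atoms:
\begin{itemize}
\item \emph{near} atoms at $T+\xi_i$, of mass $\omega_ie^{-T^2/2-T\xi_i}$, for $i\le3r$;
\item \emph{far} atoms at $2T+b_i$, of mass $\gamma(2T+b_i)/(4q)$, for $i\le q$;
\item \emph{tuning} atoms at $1,\dots,6r+1$, of mass $e^{-T^2}$ each;
\item a \emph{bulk} atom with the remaining mass, at the point $-\kappa$ that makes the mean zero.
\end{itemize}
This gives (a). The near atoms contribute $g(v-T)$ to $G(v)$. The far atoms contribute $\frac1{4q}\sum_i\gamma(v-2T-b_i)\le1/4$. As $T\to\infty$, the difference $G(T+\alpha)-g(\alpha)$ tends to zero on $I$, with all derivatives in $(\alpha,\omega,\xi)$. By (S), we can adjust $(\omega,\xi)$ by $o(1)$ so that~\eqref{eq:plateau} holds with $G(T+\alpha)$ in place of $g(\alpha)$. For $v\ge T/5$ outside $T+I$, we have $G(v)\le1/2+o(1)$. This gives (b).

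\emph{Part (c).} Take $c_a=T^{-1}e^{-Tah+a^2h^2/2}$. We compute the mixed monomials, those involving more than one variable, in the jet of $e^{-T^2}H_r$. The term $\frac12(\sum v_a)^2$ contributes $o(1)$. By (b), the denominator of $K$ may be replaced by $1$.

Put $v=T+\alpha$, $v'=T+\alpha'$ and $\chi_b(\alpha)=e^{(T+b)\alpha-\alpha^2/2}$. For bounded $\alpha,\alpha'$,
\[
e^{-T^2}e^{vv'}G(v+v')=\sum_{i=1}^q\frac{\gamma(b_i)}{4q}\,\chi_{b_i}(\alpha)\chi_{b_i}(\alpha')+\text{remainder}.
\]
The sum is the exact contribution of the far atoms. The other atoms are at distance at least $T-O(1)$ from $v+v'$, so the remainder and its derivatives are at most $e^{-T^2/2+O(T)}$.

At $u_a=0$, the first derivative of $\chi_{b_i}(ah+c_au_a)$ tends to $e^{b_iah}=\rho_i^a$. Its derivative of order $j\ge2$ is $O(e^{-(j-1)Tah})$, which tends to zero. So the mixed monomials converge to those of~\eqref{eq:p0}, with $\omega_i'=\gamma(b_i)/(4q)$. The other monomials are separable. For large $T$, adding a separable polynomial therefore makes $H_r$ flat.

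\emph{Part (d).} The constant terms of the $V_a^\circ$ are still free. The function $\mathcal E$ is a linear function minus $\frac12o^\top Jo$, where $J_{ab}=K(v_a^*,v_b^*)-1-v_a^*v_b^*$. Since $G'(v_a^*)=0$, we have $\int xf_{v_a^*}\,d\nu=v_a^*$. So for real $o\ne0$ and $f=\sum_ao_af_{v_a^*}$,
\[
o^\top Jo=\Var_\nu f-\operatorname{Cov}_\nu(f,x)^2\ge(1-\Var_\nu x)\Var_\nu f>0 .
\]
Here $\Var_\nu x<1$ by (a), and $f$ is not constant on the support. The latter follows from a fact we use twice more: for distinct real $v_a$, a nonzero combination of the functions $x^je^{v_ax}$, $0\le j<j_a$, has fewer than $\sum_aj_a$ real zeros. Thus $\mathcal E$ is strictly concave. Choose the constant terms so that its gradient vanishes at $\one$.
\end{proof}

Fix $T$ large enough for Lemma~\ref{lem:nu} and for the inequalities in Appendix~\ref{app:global}.

\subsection{Passing to $m$ observations}

Let $V=(V_1,\dots,V_r)$ range over a small fixed ball around $V^\circ$. Round the masses of $\nu$ to multiples of $1/m$, with errors $O(1/m)$ and total mass one. Write $G_m$ for the function $G$ of the new measure. We move the tuning atoms so that the mean is zero and
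\begin{equation}\label{eq:tune}
\text{the jet of $m\log G_m$ at $v_a^*$ equals $V_a$},\qquad a=1,\dots,r.
\end{equation}
These conditions prescribe the integrals of the $6r+1$ functions $x$ and $x^je^{v_a^*x}$, $0\le j\le5$, at values within $O(1/m)$ of their current ones. The derivatives of these functions span the same space as $1$ and the $x^je^{v_a^*x}$. By the bound on real zeros, the Jacobian in the positions of the tuning atoms is invertible. So displacements of size $O(1/m)$ suffice, and they are smooth in $V$ with derivatives $O(1/m)$.

Let $x=x(V)\in\RR^m$ list the resulting observations. On compact sets, $G_m=G+O(1/m)$ with all derivatives.

For $v\in\RR^k$, put
\[
\theta[v]=(t,\dots,t,\ t+v_1,\dots,t+v_k)\in\RR^m,\qquad t=-\frac1m\sum_av_a,
\]
and $\Lambda_k(v)=m\big(\LL(x,\theta[v])-\LL(x,0)\big)$. We have $\sum_ix_i=0$ and $|\theta[v]|^2=|v|^2-(\sum_av_a)^2/m$. Hence
\[
\frac{\Lambda_k(v)}m=\frac{(\sum_av_a)^2}{2m}+\log\frac{\sum_{i_1,\dots,i_k\text{ distinct}}\prod_ae^{v_ax_{i_a}-v_a^2/2}}{m(m-1)\cdots(m-k+1)} .
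\]
For fixed $k$, inclusion--exclusion shows that the sum in the numerator is
\[
m^k\prod_aG_m(v_a)\Big(1-\frac1m\sum_{a<b}K(v_a,v_b)+O(m^{-2})\Big).
\]
The denominator is $m^k(1-\binom k2/m+O(m^{-2}))$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda_k(v)=m\sum_a\log G_m(v_a)+H_k(v)+O(1/m).
\end{equation}
This holds uniformly on compact sets, and also after differentiating any fixed number of times in $v$ and once in $V$.

By~\eqref{eq:tune}, the jet of $\Lambda_r$ at $v^*$ converges to that of $\sum_aV_a+H_r$, in $C^1$ as a function of $V$. By Lemma~\ref{lem:nu}(c) and (S), there is $V^{(m)}\to V^\circ$ such that
\begin{equation}\label{eq:flat}
V\mapsto\Gamma(\Lambda_r)\text{ vanishes at $V^{(m)}$, and its differential there is onto.}
\end{equation}
Put $x^*=x(V^{(m)})$ and $\theta^*=\theta[v^*]$.

\subsection{The global maximum}\label{app:global}

\begin{lemma}\label{lem:global}
For large $m$, $\theta^*$ is the only sorted maximizer of $\LL(x^*,\cdot)$. Moreover, $\Lambda_r(v)\le\Lambda_r(v^*)-|v-v^*|^6$ near $v^*$.
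\end{lemma}

\begin{proof}
Call a mean \emph{low} if it is at most $T/5$. Call an observation an \emph{outlier} if it differs from $-\kappa$.

\emph{Step 1: the low means coincide.} Consider any $\theta$ with all entries at least $-\kappa$, and a low mean $a$. Suppose that $a$ is matched to an outlier $x$ and that $b$ is matched to a bulk observation. The weight of this matching is $e^{(\theta_a-\theta_b)(x+\kappa)}\le e^{(T/5+\kappa)\Omega}$ times its weight after exchanging the two observations. So the probability that $a$ receives an outlier is at most $e^{(T/5+\kappa)\Omega}$ times the probability that $b$ does. Averaging over $b$ and using Lemma~\ref{lem:nu}(a),
\[
\Pr(a\text{ receives an outlier})\le e^{2T^2/5-T^2/2+O(T)}\le e^{-T^2/20}.
\]
For two low means $a,b$, formula~\eqref{eq:deriv} now gives
\begin{equation}\label{eq:split}
(\partial_{\theta_a}-\partial_{\theta_b})^2\LL=\Var(x_{\sigma(a)}-x_{\sigma(b)})-2\le2\Omega^2e^{-T^2/20}-2<0 .
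\end{equation}

Let $\theta$ be a sorted maximizer. By~\eqref{eq:deriv}, its entries lie in the convex hull of the observations and sum to zero. In particular some entry is low. If two low entries differed, $\LL$ would be strictly concave on the segment that exchanges them, and its midpoint would be better than $\theta$. Hence $\theta=\theta[v]$ for some $k\ge0$, with $-\kappa\le t\le0$ and $T/5<v_1\le\dots\le v_k\le\Omega$.

\emph{Step 2: $k$ is bounded independently of $m$.} Suppose $k\ge1$, and label the high means $1,\dots,k$. Let $\phi(x)=e^{v_1(x-t)-v_1^2/2}$. Moving mean $1$ to $t$ multiplies $e^\LL$ by $\EE[1/\phi(x_{\sigma(1)})]$, so this expectation is at most one.

Condition on the observations taken by the means $2,\dots,k$, and let $F$ be the set of the other $m-k+1$ observations. Mean $1$ chooses $i\in F$ with probability proportional to $\phi(x_i)$. By Jensen's inequality,
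\[
1\ge\EE\,\frac{m-k+1}{\sum_{i\in F}\phi(x_i)}\ge\frac{m-k+1}{me^{-tv_1}G_m(v_1)-\sum_{l\ge2}\EE\phi(x_{\sigma(l)})}.
\]
By Jensen's inequality again and~\eqref{eq:deriv}, $\EE\phi(x_{\sigma(l)})\ge\phi(t+v_l)\ge e^{v_1v_l/2}$. Lemma~\ref{lem:nu}(b) gives $G_m(v_1)\le1+O(1/m)$. Since $0\le-tv_1\le\kappa\Omega\le1$, we have $e^{-tv_1}\le1+2v_1\sum_lv_l/m$. Combining these bounds,
\[
\sum_{l=2}^k\big(e^{v_1v_l/2}-2v_1v_l-1\big)\le O(1).
\]
Each term is at least one, because $v_1v_l\ge T^2/25$. So $k=O(1)$.

\emph{Step 3: one high mean is near each $v_a^*$.} Now~\eqref{eq:Lambda} applies. At a maximizer $\Lambda_k(v)\ge0$, and $m\log G_m=m\log G+O(1)$. By Lemma~\ref{lem:nu}(b), each $v_l$ is within $o(1)$ of some $v_a^*$. Let $o_a$ count those near $v_a^*$. On a fixed neighborhood of $v_a^*$, Taylor's theorem, \eqref{eq:tune} and Lemma~\ref{lem:nu}(b) give
\begin{equation}\label{eq:well}
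m\log G_m(v)\le V_a^{(m)}(v)-c'm(v-v_a^*)^6,
\end{equation}
with $c'>0$ independent of $m$. Hence $\Lambda_k(v)\le\mathcal E(o)+o(1)$, whereas $\Lambda_r(v^*)=\mathcal E(\one)+o(1)$. Only finitely many vectors $(o_a)$ are possible, so Lemma~\ref{lem:nu}(d) forces every $o_a$ to equal one.

\emph{Step 4: $v=v^*$.} Let $p$ be the jet of $\Lambda_r$ at $v^*$, in the coordinates $u$. It satisfies $\Gamma(p)=0$ and converges to a flat polynomial as $m\to\infty$. Thus $p(u)\le p(0)+O(|u|^6)$ on a fixed neighborhood of $0$, uniformly in $m$. By~\eqref{eq:Lambda} and~\eqref{eq:well}, on such a neighborhood,
\[
\Lambda_r(v)\le\Lambda_r(v^*)+O(|v-v^*|^6)-c'm\sum_a(v_a-v_a^*)^6 .
\]
For large $m$ this proves both claims.
\end{proof}

\subsection{The interaction is nondegenerate}

Formula~\eqref{eq:W} makes sense for every real $s$. We evaluate it at $s=0$.

\begin{lemma}\label{lem:rank}
For large $m$, the matrix $\nabla_v\nabla_{v'}W_0(x^*,\theta[v];x^*,\theta[v'])$ at $v=v'=v^*$ defines a negative definite quadratic form on $\one^\perp$.
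\end{lemma}

\begin{proof}
Let $v$ and $v'$ vary in $v^*+\one^\perp$, so that $t$ is fixed. Then $W_0$ is the integral of $e^{-(x'-x)(\theta'-\theta)}$ against $\Pi_v\otimes\Pi_{v'}$, where
\[
\Pi_v=\sum_i\delta_{(x_i,t)}+\sum_{a=1}^r\sum_i\pi_{ai}\big(\delta_{(x_i,t+v_a)}-\delta_{(x_i,t)}\big)
\]
and $a$ runs over the high means. The first sum is constant and drops out of the mixed derivative. The inclusion--exclusion used for~\eqref{eq:Lambda} gives $m\pi_{ai}=f_{v_a}(x_i)+O(1/m)$, also after differentiation. So the mixed derivative converges to that of
\[
\sum_{a,b}\iint f_{v_a}(x)f_{v_b'}(x')\big(e^{(x'-x)v_a}-1\big)\big(e^{(x-x')v_b'}-1\big)\,d\nu(x)\,d\nu(x')
=\sum_{a,b}\big(2-2K(v_a,v_b')\big).
\]
At $v^*$ that derivative is $-2$ times the Gram matrix, in $L^2(\nu)$, of the functions $(x-v_a^*)f_{v_a^*}(x)$. They are linearly independent by the bound on real zeros.
\end{proof}

\section{Proof of the programmable cluster lemma}\label{app:B}

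Fix $m$ as in Appendix~\ref{app:A}, and identify $\cN$ with $\RR^D$.

\paragraph{Coordinates on all the means.}
Write $u=y+w_1$, with $y\in\cN$ and $w_1\in\cN^\perp$, and put
\[
\theta(y,w)=\theta[v]+w_2\one+w_3,\qquad v_a=v_a^*+c_au_a .
\]
Here $w_2\in\RR$, and $w_3$ has sum zero and is supported on the first $m-r$ coordinates. This is an invertible affine map.

For $x=x(V)$, the variable $w_2$ contributes exactly $-mw_2^2/2$ to $\LL$. By symmetry among the first $m-r$ means, the gradient in $w_3$ vanishes whenever $w_3=0$, and the Hessian in $w_3$ there is a multiple of the identity. At $(x^*,\theta^*)$ the multiple is negative by~\eqref{eq:split}. So the Hessian in $w=(w_1,w_2,w_3)$ is block diagonal and negative definite at this point.

Let $F(x,y)$ be the local maximum over $w$. It is analytic near $(x^*,0)$. Let $\cJ(x)$ be the jet of $F(x,\cdot)-F(x,0)$ at $0$. For $x=x(V)$ the local maximizer has $w_2=0$ and $w_3=0$. So wherever the first component of $\Gamma(\Lambda_r)$ vanishes, $m\cJ(x(V))$ is its second component. By~\eqref{eq:flat}, $\cJ(x^*)=0$ and the differential of $\cJ$ at $x^*$ is onto. Choose an affine family $x(\xi)$ with $x(0)=x^*$ along which this differential is invertible.

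\paragraph{A finite certificate.}
There are closed rational balls $\cW,Y,\Xi$ about the origin and a square matrix $\mathsf A$ such that the following hold for all $\xi\in\Xi$ and $y\in Y$, with $x=x(\xi)$.
\begin{enumerate}
\item The Hessian of $w\mapsto\LL(x,\theta(y,w))$ is negative definite on $\cW$, and its value at $0$ exceeds all its values on the boundary of $\cW$.
\item The sixth derivative of $F(x,\cdot)$ at $y$ is negative along every unit vector.
\item $\LL(x,\theta)<\LL(x,\theta(0,0))$ for every sorted $\theta$ outside the interior of $\theta(Y\times\cW)$.
\item The map $\xi\mapsto\xi-\mathsf A\cJ(x(\xi))$ has differential of norm less than $1/2$, and moves $0$ by less than a quarter of the radius of $\Xi$.
\item One fixed minor of order $D-1$ of $B_0+B_0^\top$ is nonzero, where $B_0$ is computed as in Lemma~\ref{lem:cluster}(c) from $x$ and its local maximizers.
\end{enumerate}
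To obtain these, choose first $\cW$, then $Y$, then $\Xi$ small. Conditions 2 and 3 follow from Lemma~\ref{lem:global}. Condition 4 holds with $\mathsf A$ the inverse differential. Condition 5 follows from Lemma~\ref{lem:rank}, because the tangent space of the local maximizers meets $\one^\perp$, in the coordinates $v$, in dimension at least $D-1$.

All five conditions are strict inequalities on compact sets. In condition 3, the inequality is automatic outside an explicit ball. They therefore persist when $\theta(\cdot,\cdot)$, $x(\cdot)$ and $\mathsf A$ are replaced by close rational approximations. For rational data, the conditions can be confirmed in finite time by interval arithmetic whenever they hold. Condition 1 makes $F$ and its derivatives computable. Running these checks in parallel over all $m$ and all rational data finds a certificate, together with positive margins for its inequalities. All constants below can be computed from it.

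\paragraph{Properties (a), (b) and (d).}
By condition 4, $\mathsf A$ is invertible, and for small $P$ the map $\xi\mapsto\xi-\mathsf A(\cJ(x(\xi))-P)$ is a contraction of $\Xi$. Its fixed point $\xi_P$ is analytic in $P$ and satisfies $\cJ(x(\xi_P))=P$. Put $x_P=x(\xi_P)$, and let $w_P(y)$ be the maximizer over $\cW$.

Conditions 1 and 2 and Taylor's theorem give (a). Condition 3 gives (b). The derivative bounds in (d) follow by implicit differentiation. The contraction gains one bit per step. Each step requires the maximizer over $w$ at $y=0$, to which projected gradient ascent converges geometrically. The Taylor coefficients of $F$ and of the maximizer are rational functions of derivatives of $\LL$ at that point. This gives the time bound in (d).

\paragraph{Property (c).}
Let $\mathsf m(s)$ be the minor of $B_s+B_s^\top$ named in condition 5, so that $\mathsf m(0)\ne0$. By~\eqref{eq:W}, $\mathsf m(s)$ is a finite sum of terms $q_l(s)e^{\alpha_ls}$, where the $q_l$ are polynomials of degree less than $2D$. The number of terms and the real exponents $\alpha_l$ have computable bounds.

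On the integers, $\mathsf m$ satisfies the linear recurrence with characteristic polynomial $\prod_l(z-e^{\alpha_l})^{2D}$. Let $C_1$ be its order. Its coefficients are bounded, and its constant coefficient is bounded away from zero. Running it backwards from any integer $s_1\ge1$ gives
\[
|\mathsf m(0)|\le e^{O(s_1)}\max_{s_1\le s<s_1+C_1}|\mathsf m(s)| .
\]
So $|\mathsf m(s)|\ge e^{-O(s)}$ for one of these $s$. The product of the $D-1$ largest singular values of $B_s+B_s^\top$ is at least $|\mathsf m(s)|$, and each of them is at most $e^{O(s)}$. Each is therefore at least $e^{-O(s)}$. This proves (c) and completes the proof of Lemma~\ref{lem:cluster}.\qed

\end{document}
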